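\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{disclaimer}[theorem]{Disclaimer}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\colim}{colim}
\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\Dm}{D^-_{\operatorname{coh}}}
\newcommand{\Dc}{D_{\operatorname{coh}}}
\newcommand{\Dq}{D_{\operatorname{Qcoh}}}
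\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Gen}[1]{\overline{\langle #1\rangle}}
\newcommand{\cO}{\mathcal{O}}

\title[Generation time of unbounded complexes]{Perfect complexes and the generation time of unbounded complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lank and Olander showed that a bounded coherent complex which builds all perfect complexes on a Noetherian scheme in $d$ steps builds the bounded derived category in $d$ steps. This work extends their theorem to the unbounded derived category, with optimal factors. Firstly, on a proper scheme over a field, the same $d$ steps suffice for all complexes with coherent cohomology and all pure-injective objects. Secondly, on any Noetherian scheme, $(m+2)d$ steps suffice for complexes with $\aleph_m$-generated cohomology, and the factor $m+2$ is optimal for every $m$. In particular, no bound linear in $d$ holds for all complexes on all Noetherian schemes. Thirdly, $d$ steps need not suffice for all quasi-coherent sheaves, even on an elliptic curve.
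\end{abstract}

\maketitle

\section{Introduction}

This work studies how well perfect complexes control the number of cones needed to build a quasi-coherent complex. The main new ingredient is a family of Noetherian hypersurface rings for which a natural transformation vanishes on every perfect complex, while its high powers survive on larger ones, see \S\ref{sec:hypersurfaces}.

Following \cite{BV}, write $\gen{G}_d$ for the objects of a triangulated category obtained from $G$ by shifts, finite coproducts, retracts, and at most $d-1$ cones. Write $\Gen{G}_d$ when all coproducts are allowed. We say such objects are built in $d$ \emph{steps}. The \emph{generation time} of $G$ is the least number of cones which suffices for every object, and its minimum over $G$ is the \emph{Rouquier dimension} \cite{Rou}.

Let $X$ be a Noetherian scheme and $G\in\Db(X)$. The existence theorems for strong generators in \cite{Nee,Aok} work in the unbounded category, using that $\Dq(X)=\Gen{G}_d$ implies $\Db(X)=\gen{G}_d$. In the opposite direction, and improving on \cite{OS}, Lank and Olander \cite[Theorem 1.1]{LO} proved
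\begin{equation}\label{eq:LO}
\perf X\subseteq\gen{G}_d\quad\Longleftrightarrow\quad \Db(X)=\gen{G}_d.
\end{equation}
For bounded above complexes they obtained $\Dm(X)\subseteq\Gen{G}_{2d}$, which leaves the true value between $d$ and $2d$ \cite[Lemma 3.12, Remark 3.13]{LO}. Our first result removes this loss for proper schemes.

\begin{theorem}\label{thm:proper}
Let $X$ be proper over a complete Noetherian local ring $\Lambda$. For $G\in\Db(X)$ and $d\geq 1$, the following are equivalent:
\begin{enumerate}
\item $\perf X\subseteq\gen{G}_d$,
\item $\Dm(X)\subseteq\Gen{G}_d$.
\end{enumerate}
If $\Lambda$ is a field, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\Gen{G}_d$ contains $\Dc(X)$ and every pure-injective object of $\Dq(X)$.
\end{enumerate}
\end{theorem}

The statement one would most like is that $\perf X\subseteq\gen{G}_d$ always implies $\Dq(X)=\Gen{G}_d$. This is true for $G=\cO_X$ on a Noetherian affine scheme, where both conditions say that the global dimension is less than $d$ \cite{Chr,KK}. It is false for some non-Noetherian rings \cite{Ste}. For Noetherian schemes in general we have the following substitute. Call a complex \emph{$\kappa$-generated} if each of its cohomology sheaves is a sum of at most $\kappa$ coherent subsheaves.

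\begin{theorem}\label{thm:general}
Let $X$ be a Noetherian scheme, and suppose $G\in\Db(X)$ satisfies $\perf X\subseteq\gen{G}_d$. For $m\geq0$, every $\aleph_m$-generated object of $\Dq(X)$ belongs to $\Gen{G}_{(m+2)d}$. If $X$ has an open cover by spectra of rings of cardinality at most $\aleph_m$, then $\Dq(X)=\Gen{G}_{(m+2)d}$.
\end{theorem}

Theorem~\ref{thm:general} is an application of the theory of purity \cite{Sim,Chr,Bel,Kra}. Our main point is that its constants cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $m\geq0$ and $b\geq1$, and let $p>m+1$ be an odd prime. There exist a Noetherian ring $R$ of cardinality $\aleph_m$, a finitely generated $R$-module $G$, and a bounded $\aleph_m$-generated complex $E$ such that
\[
\Db(R)=\gen{G}_{pb+p+6m+12}\qquad\text{and}\qquad E\notin\Gen{G}_{(m+2)pb-b-1}.
\]
For $m=0$ one can instead take $E$ in $\Dm(R)$.
\end{theorem}

Letting $b=p$ tend to infinity shows that $(m+2)d$ cannot be replaced by $Cd+C'$ with $C<m+2$ in either assertion of Theorem~\ref{thm:general}. Likewise, the factor two in the bound of \cite{LO} for $\Dm(X)$ is optimal, so Theorem~\ref{thm:proper} does not extend to all Noetherian schemes. For $b=1$ and $m=p-2$, the bounded derived category is built in $8p$ steps, whereas $E$ needs at least $p^2-1$. Hence any bound valid for all complexes grows at least quadratically in $d$.

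These rings are not of finite type over a field. A different argument shows that some loss occurs even for smooth projective curves.

\begin{theorem}\label{thm:curve}
Let $C$ be a supersingular elliptic curve over an algebraically closed field of characteristic two. There is a coherent sheaf $G$ with $\Db(C)=\gen{G}_2$, and a torsion-free quasi-coherent sheaf of rank two which does not belong to $\Gen{G}_2$.
\end{theorem}

\begin{disclaimer}
Optimality above refers to the coefficient of $d$. We do not determine the best bound for each fixed $d$, nor whether a bound depending on $d$ alone holds in all cardinalities. All our examples have positive characteristic, and they concern a given generator rather than the minimum over all generators.
\end{disclaimer}

\begin{notation}
We write $\Dq(X)$ for the derived category of complexes with quasi-coherent cohomology, and $\Dc(X)$ for the complexes with coherent cohomology, with no boundedness condition. The superscripts $b$ and $-$ mean bounded and bounded above. Products are taken in $\Dq(X)$. Differentials are denoted by $\partial$.
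\end{notation}

\section{Generation}

This section collects the standard material used later. Let $\mathcal T$ be a triangulated category with coproducts.

\begin{definition}
For a class of objects $\mathcal S$, let $\add(\mathcal S)$ be its closure under shifts, finite coproducts and retracts. Then $\gen{\mathcal S}_n$ consists of the retracts of iterated extensions of $n$ objects of $\add(\mathcal S)$. Allowing all coproducts defines $\Add(\mathcal S)$ and $\Gen{\mathcal S}_n$. A map is a \textbf{$G$-ghost} if it is killed by $\Hom(G[i],-)$ for all $i$, and a \textbf{$G$-coghost} if it is killed by $\Hom(-,G[i])$ for all $i$.
\end{definition}

\begin{remark}\label{rmk:basic}
See \cite{BV,Chr,Rou} for the first three facts.
\begin{enumerate}
\item It suffices to take retracts once, at the end. The class $\Gen{\mathcal S}_n$ is closed under coproducts, so $\mathcal S\subseteq\Gen{G}_d$ implies $\Gen{\mathcal S}_n\subseteq\Gen{G}_{nd}$.
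\item Suppose $E_0\to\cdots\to E_n$ has zero composite and the $i$-th map has cone in $\Gen{G}_{a_i}$. Then $E_0$ and $E_n$ belong to $\Gen{G}_{a_1+\cdots+a_n}$.
\item (Ghost lemma) A composite of $n$ $G$-ghosts with source in $\Gen{G}_n$ is zero. So is a composite of $n$ $G$-coghosts with target in $\gen{G}_n$.
\item If $X$ is Noetherian and $G\in\Db(X)$, then $\Gen{G}_n\cap\Db(X)=\gen{G}_n$, see \cite[\S2]{Nee} and \cite[Remark 2.8]{LO}.
\end{enumerate}
\end{remark}

\begin{remark}\label{rmk:purity}
For $X$ Noetherian, $\Dq(X)$ is compactly generated and its compact objects are the perfect complexes \cite{BV}. Let $h_E$ denote the restriction of $\Hom(-,E)$ to $\perf X$. An object $E$ is \textbf{pure-injective} if every map $E\to F$ for which $h_E\to h_F$ is injective is split. We use two facts from \cite[\S\S1--2]{Kra}.
\begin{enumerate}
\item If $H$ is a coproduct-preserving homological functor from $\Dq(X)$ to a Grothendieck category, then $H(E)$ is the filtered colimit of the $H(P)$ over all maps $P\to E$ with $P$ perfect.
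\item The functor $h_E$ is projective if, and only if, $E\in\Add(\perf X)$.
\end{enumerate}
\end{remark}

\begin{remark}\label{rmk:eisenbud}
We recall the \textbf{Eisenbud operator} \cite{Eis} of a ring $R=\widetilde R/(w)$, where $w$ is a nonzerodivisor. Let $F$ be a bounded above complex of free $R$-modules, of any ranks. Lift it to a graded free $\widetilde R$-module $\widetilde F$ with an endomorphism $\tilde\partial$ of degree one, and write $\tilde\partial^2=w\tilde\chi$. Then $\tilde\chi$ commutes with $\tilde\partial$, so it reduces to a chain map $\chi_F\colon F\to F[2]$. If $\tilde\varphi$ lifts a chain map and $\tilde\partial\tilde\varphi-\tilde\varphi\tilde\partial=wh$, then $\tilde\chi\tilde\varphi-\tilde\varphi\tilde\chi=\tilde\partial h+h\tilde\partial$. Hence $\chi$ is a natural transformation on $D^-(R)$, independent of all choices.
\end{remark}

\section{Approximations}

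We begin with the positive results. The first requires a comparison of products with coproducts.

\begin{lemma}\label{lem:products}
Let $X$ be a Noetherian scheme and $G\in\Db(X)$.
\begin{enumerate}
\item For any sets $I_i$, the map $\bigoplus_{i\in\mathbb Z}G^{\oplus I_i}[i]\to\prod_{i\in\mathbb Z}G^{\oplus I_i}[i]$ is an isomorphism.
\item If $X$ is proper over a field $k$, then every product of objects of $\gen{G}_d$ belongs to $\Gen{G}_d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Isomorphisms are detected by $\Hom(P,-)$ for $P$ perfect. Since $\Hom(P,G[i])=0$ for almost all $i$, we get (1). In (2) these spaces are finite dimensional, so $G\otimes_kk^I\to\prod_IG$ is an isomorphism. Together with (1), this shows that products of objects of $\add(G)$ lie in $\Add(G)$. The claim follows because products of distinguished triangles are distinguished.
\end{proof}

The coghost tower in the next proof is the one used in \cite{OS}.

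\begin{proof}[Proof of Theorem~\ref{thm:proper}]
Each of (2) and (3) implies (1) by Remark~\ref{rmk:basic}(4). Assume (1), so that $\Db(X)=\gen{G}_d$ by \eqref{eq:LO}.

Let $E\in\Dm(X)$. The $\Lambda$-module $\Hom(E,G[i])$ is finitely generated, and it is zero for $i\ll0$. Choosing $n_i$ generators, with $n_i=0$ for $i\ll0$, gives a map $E\to\prod_iG^{\oplus n_i}[i]$. Its target lies in $\Add(G)\cap\Dm(X)$ by Lemma~\ref{lem:products}(1), and its fiber maps to $E$ by a $G$-coghost. Iterating gives $G$-coghosts
\[
E_d\to\cdots\to E_1\to E
\]
in $\Dm(X)$ with cones in $\Add(G)$. By Remark~\ref{rmk:basic}(2) it suffices to show that the composite $\varphi$ is zero.

The ghost lemma shows that $\varphi$ vanishes after composition with $E\to\tau_{\geq-a}E$, for each $a$. Now $E$ is the homotopy limit of these truncations, since for $P$ perfect the system $\Hom(P,\tau_{\geq-a}E)$ stabilizes to $\Hom(P,E)$. Hence $\varphi$ lies in ${\lim}^1_aM_a$, where $M_a=\Hom(E_d[1],\tau_{\geq-a}E)$. Each $M_a$ is finitely generated over the complete ring $\Lambda$. Thus the map $\prod M_a\to\prod M_a$ whose cokernel is ${\lim}^1$ is the Matlis dual of an injective map $\bigoplus M_a^\vee\to\bigoplus M_a^\vee$. So ${\lim}^1_aM_a=0$, which proves (2).

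Now let $\Lambda$ be a field, and let $\omega\in\Db(X)$ be the dualizing complex of $X$ over $\Lambda$. Let $\mathbb D$ be the internal Hom into $\omega$ in $\Dq(X)$. Grothendieck duality gives
\[
\Hom(F,\mathbb DK)=H^0(X,F\otimes^{\mathbb L}K)^\vee\qquad\text{for all }F,K\in\Dq(X).
\]
Given $K$, choose a coproduct $Q=\bigoplus P_j$ of perfect complexes and a map $Q\to K$ with $h_Q\to h_K$ surjective. Then $H^0(X,F\otimes^{\mathbb L}Q)\to H^0(X,F\otimes^{\mathbb L}K)$ is surjective for $F$ perfect, hence for all $F$ by Remark~\ref{rmk:purity}(1). Therefore $\mathbb DK\to\mathbb DQ=\prod_jP_j^\vee\otimes^{\mathbb L}\omega$ is a monomorphism in a triangulated category, and so it splits. Each factor lies in $\Db(X)=\gen{G}_d$, so $\mathbb DK\in\Gen{G}_d$ by Lemma~\ref{lem:products}(2).

For $P$ perfect, applying $\Hom(P,-)$ to $E\to\mathbb{DD}E$ gives the map from $\Hom(P,E)$ to its double dual. This is always injective. It is bijective when $E\in\Dc(X)$, as $\Hom(P,E)$ is then finite dimensional. So if $E$ is pure-injective or lies in $\Dc(X)$, it is a retract of $\mathbb{DD}E$. This proves (3).
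\end{proof}

Next we turn to arbitrary Noetherian schemes.

\begin{lemma}\label{lem:presented}
Let $X$ be a Noetherian scheme and $\kappa$ an infinite cardinal. If $E\in\Dq(X)$ is $\kappa$-generated, then $h_E$ has a presentation with at most $\kappa$ generators and relations.
\end{lemma}

\begin{proof}
Call a coproduct of at most $\kappa$ perfect complexes a \emph{$\kappa$-sum}. Since $X$ is Noetherian, the $\kappa$-generated objects form a triangulated subcategory, and it contains the $\kappa$-sums. It suffices to find a $\kappa$-sum $Q$ and a map $Q\to E$ with $h_Q\to h_E$ surjective, because the same statement can then be applied to the fiber.

First suppose that $E$ is a finite iterated extension of $\kappa$-sums. By induction there are a triangle $Q\to E\to E'\to Q[1]$ and a map $Q'\to E'$, with $Q,Q'$ being $\kappa$-sums and $h_{Q'}\to h_{E'}$ surjective. Each finite subsum of $Q'$ maps into a finite subsum of $Q[1]$. The fibers of these maps are perfect, and they generate the kernel of $h_{Q'}\to h_{Q[1]}$. So the kernel of $h_{E'}\to h_{Q[1]}$ has at most $\kappa$ generators, and hence so does $h_E$.

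In general, Remark~\ref{rmk:purity}(1) gives a map from a $\kappa$-sum to $E$ which is surjective on cohomology sheaves. Taking cones repeatedly yields maps $E=E_0\to E_1\to\cdots$ which vanish on cohomology sheaves and whose fibers are $\kappa$-sums. Their homotopy colimit is zero. So every map from a perfect complex to $E$ factors through the fiber of some $E\to E_n$, and the first case applies to these countably many fibers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We claim $h_E$ has projective dimension at most $m+1$ in both situations. By Remark~\ref{rmk:purity}(1), it is the colimit of representable functors $h_{P_j}$ over a directed set.

Suppose $E$ is $\aleph_m$-generated. The directed subsets $J$ of cardinality at most $\aleph_m$ form an $\aleph_{m+1}$-directed family. Thus Lemma~\ref{lem:presented} shows that $h_E$ is a retract of $\colim_{j\in J}h_{P_j}$ for one such $J$. For any functor $N$ we have
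\[
\Ext^i(\colim_{j\in J}h_{P_j},N)={\lim}^i_{j\in J}N(P_j),
\]
and ${\lim}^i$ vanishes for $i>m+1$ on directed sets of cardinality at most $\aleph_m$ \cite{Mit}.

Suppose instead that $X$ is covered by spectra of rings of cardinality at most $\aleph_m$. Then the Hom sets of $\perf X$ have cardinality at most $\aleph_m$. As $\perf X$ has a classical generator \cite{BV}, it has at most $\aleph_m$ isomorphism classes of objects. Every flat module over such an additive category has projective dimension at most $m+1$, see \cite{Sim} and \cite[\S11]{Bel}. This proves the claim.

Put $E_0=E$, and choose triangles $Q_j\to E_j\to E_{j+1}\to Q_j[1]$ with $Q_j\in\Add(\perf X)$ and $h_{Q_j}\to h_{E_j}$ surjective. Then $h_{E_{j+1}[-1]}$ is a syzygy of $h_{E_j}$, so $h_{E_{m+1}}$ is projective. Remark~\ref{rmk:purity}(2) now gives $E\in\Gen{\perf X}_{m+2}\subseteq\Gen{G}_{(m+2)d}$.
\end{proof}

\section{Hypersurfaces}\label{sec:hypersurfaces}

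This section proves Theorem~\ref{thm:sharp}. The ring is a hypersurface $y^p=ax^e$ over a union of finite type algebras. The derivation $\partial/\partial a$ extends to each of these algebras, which forces $x^e\chi=0$ on perfect complexes. We construct complexes involving infinitely many of the algebras at once, on which a much higher power of $x$ survives. The use of generic parameters to keep the union Noetherian is in the spirit of \cite{Hoc,ASZ}.

\begin{setup}\label{setup}
Fix $m,p,b$ as in Theorem~\ref{thm:sharp} and put $e=pb$. Let $S$ be the disjoint union of sets $S_0,\dots,S_m$ with $|S_i|=\aleph_i$. Let $k=\mathbb F_p(a,\beta_c,\gamma_c:c\in S)$ be a rational function field. Define
\begin{align*}
V&=k[\xi_0,\dots,\xi_m][s_c:c\in S]\big/\big(s_c^2-\xi_i+\beta_c^p+a\gamma_c^p:0\le i\le m,\ c\in S_i\big),\\
B&=V[z_0,\dots,z_m,u]/(u^2),\\
R&=B[x,y]/(y^p-ax^e),\qquad G=R/(u)\oplus R/(u,x,y).
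\end{align*}
Let $\chi$ be the Eisenbud operator for $w=y^p-ax^e$. Put $B'=B[y]/(y^p-a)$, write $\alpha\in B'$ for the class of $y$, and let $\theta$ be the Eisenbud operator for $y^p-a$.

For a finite set $T\subset S$, let $V_T\subset V$ be the $k$-subalgebra generated by the $\xi_i$ and the $s_c$ with $c\in T$. Then $V$ is free over $V_T$. At any point, at most one $s_c$ with $c\in S_i$ vanishes for each $i$. So $V_T$ is smooth over $k$ of dimension $m+1$ by the Jacobian criterion.
\end{setup}

\begin{lemma}\label{lem:noetherian}
The ring $V$ is Noetherian, and hence so are $B$, $B'$ and $R$.
\end{lemma}

\begin{proof}
By Cohen's theorem it suffices to show that each prime $\mathfrak P\subset V$ is finitely generated. Choose a finite set $T$ such that $\mathfrak p=\mathfrak P\cap k[\xi_0,\dots,\xi_m]$ is generated by polynomials over $k_T=\mathbb F_p(a,\beta_c,\gamma_c:c\in T)$. Let $W\subset V$ be the $k_T$-algebra generated by the $\xi_i$ and the $s_c$ with $c\in T$, and put $\mathfrak q=\mathfrak P\cap W$.

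The nonzero ring $V/\mathfrak qV$ is a localization of the ring obtained from the domain $W/\mathfrak q$ by adjoining, for each $c\notin T$, variables $\beta_c,\gamma_c$ and a square root of $\xi_i-\beta_c^p-a\gamma_c^p$. Each such adjunction preserves domains, since this polynomial has odd degree in $\beta_c$ and so is not a square in the fraction field. Thus $\mathfrak qV\subseteq\mathfrak P$ are primes lying over $\mathfrak p$. Since $V$ is integral over $k[\xi_0,\dots,\xi_m]$, they are equal.
\end{proof}

For the upper bound we need the following consequence of the resolution of the diagonal, cf.\ \cite[\S7]{Rou}. What matters is that the bound is a sum rather than a product.

\begin{lemma}\label{lem:additive}
Let $A$ be a smooth $k$-algebra of dimension $n$. Let $(\Lambda,\mathfrak n)$ be a finite local $k$-algebra with residue field $k$ and $\mathfrak n^\ell=0$. Then $D(A\otimes_k\Lambda)=\Gen{A}_{n+\ell}$.
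\end{lemma}

\begin{proof}
Choose a resolution $P_n\to\cdots\to P_0$ of $A$ by finitely generated projective $A\otimes_kA$-modules. Any complex $F$ of $A\otimes_k\Lambda$-modules is quasi-isomorphic to the total complex of $P_\bullet\otimes_AF$. Filter the latter by the subcomplexes $\bigoplus_iP_i\otimes_A\mathfrak n^{j+i}F$ for $-n\leq j\leq\ell$, where $\mathfrak n^j=\Lambda$ for $j\leq0$. There are $n+\ell$ graded pieces, and the differential of $P_\bullet$ induces zero on them. Each is therefore a retract of a sum of complexes $A\otimes_kF'$, with $F'$ a complex of vector spaces. Such complexes lie in $\Add(A)$.
\end{proof}

The next proof differentiates a lifted differential. This is the classical reason why Jacobian ideals annihilate cohomology, cf.\ \cite{IT}, here applied to a derivation of the ground field.

\begin{proposition}\label{prop:upper}
One has $\Db(R)=\gen{G}_{e+p+6m+12}$.
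\end{proposition}

\begin{proof}
By \eqref{eq:LO} and Remark~\ref{rmk:basic}(4), it suffices to put every bounded complex of finite free $R$-modules in $\Gen{G}_{e+p+6m+12}$. For some finite $T$, such a complex is the base change of a bounded complex $F$ of finite free modules over $R_T=\widetilde R_T/(w)$, where
\[
A=V_T[z_0,\dots,z_m],\qquad\widetilde R_T=A[u,x,y]/(u^2).
\]
Since $R_T\to R$ is flat, we may work over $R_T$, with $R_T/(u)\oplus A$ in place of $G$.

As $A$ is smooth over $k$, the derivation $\partial/\partial a$ of $k$ extends to a derivation $\delta$ of $A$. Extend it to $\widetilde R_T$ by letting it kill $u,x,y$. Then $\delta(w)=-x^e$. Applying $\delta$ entrywise to the matrix identity $\tilde\partial^2=w\tilde\chi$ gives
\[
\delta(\tilde\partial)\tilde\partial+\tilde\partial\,\delta(\tilde\partial)\equiv-x^e\tilde\chi\pmod w.
\]
Hence the composite $F\xrightarrow{x^e}F\xrightarrow{\chi}F[2]$ is zero. We bound the two cones.

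The cone of $x^e$ is $F/x^eF$, a complex over $A\otimes_kk[u,x,y]/(u^2,x^e,y^p)$. Lemma~\ref{lem:additive}, with $n=2m+2$ and $\ell=e+p$, puts it in $\Gen{A}_{e+p+2m+2}$.

Let $K$ be the complex of finite free $\widetilde R_T$-modules with terms $\widetilde F^i\oplus\widetilde F^{i+1}$ and differential $(f,g)\mapsto(\tilde\partial f+wg,-\tilde\chi f-\tilde\partial g)$. Then $K/wK=\cone(\chi)[-1]$. Moreover, $K$ is an extension of $K/uK$ by itself. The ring $A[x,y]$ has global dimension $2m+4$, so $K/uK\in\gen{A[x,y]}_{2m+5}$ \cite{Chr,KK}. Since $A[x,y]\otimes^{\mathbb L}_{\widetilde R_T}R_T=R_T/(u)$, we get $\cone(\chi)\in\gen{R_T/(u)}_{4m+10}$. Remark~\ref{rmk:basic}(2) finishes the proof.
\end{proof}

We turn to the lower bound. For a complex $M$ of $B'$-modules, regard $M[x]=M\otimes_BB[x]$ as a complex of $R$-modules on which $y$ acts as $\alpha x^b$.

\begin{lemma}\label{lem:dilation}
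Let $M$ be a bounded above complex of free $B'$-modules with $\theta_M^j\neq0$ for some $j\geq1$. Then $M[x]\notin\Gen{G}_N$ for $N=(j+1)e-b-1$.
\end{lemma}

\begin{proof}
The resolution $\cdots\xrightarrow{u}R\xrightarrow{u}R$ of $R/(u)$ lifts to a complex over $B[x,y]$, so $\chi$ vanishes on $R/(u)$. Also $x$ kills $R/(u,x,y)$. By naturality, $x\chi$ is a $G$-ghost on every object of $D^-(R)$. So if $M[x]\in\Gen{G}_N$, then $x^N\chi^N=0$ on $M[x]$. We show that this forces $\theta_M^j=0$.

The endomorphism $\nu=y\otimes1-x^b\otimes\alpha$ of $B[x,y]\otimes_BM$ satisfies $\nu^p=w$, and $R\otimes_BM=M[x][\nu]/(\nu^p)$. Hence the total complex $F$ of
\[
\cdots\xrightarrow{\nu}R\otimes_BM\xrightarrow{\nu^{p-1}}R\otimes_BM\xrightarrow{\nu}R\otimes_BM
\]
is a free resolution $\pi\colon F\to M[x]$. Number its columns $0,1,2,\dots$ from the right. Lifting each column to $B[x,y]\otimes_BM$ shows that $\chi_F$ is the shift by two columns.

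Grade $R$ and $M[x]$ by $\deg x=1$ and $\deg y=b$, with $B$ and $M$ in degree zero. Then $F$ is a complex of graded free modules, with column $2l$ generated in degree $le$ and column $2l+1$ in degree $le+b$. The map $x^N\pi\chi^N$ is homogeneous of degree $N-Ne$. By assumption it has a null-homotopy $h$, which we may take to be homogeneous of that degree. On a column with index less than $2(N-j)$, the map $h$ sends the generators to degree at most
\[
(N-j-1)e+b+N-Ne=-1.
\]
So $h$ vanishes on the subcomplex formed by these columns. The quotient of $F$ by this subcomplex is identified with $F[2(N-j)]$ by $\chi^{N-j}$. Therefore $h$ induces a null-homotopy of $x^N\pi\chi^j$.

Now set $x=1$. This turns $R$ into $B'$, the map $\pi$ into a free resolution of $M$, and $\chi$ into $\theta$. Thus $\theta_M^j=0$.
\end{proof}

It remains to find suitable complexes $M$. We detect their Eisenbud operators by evaluating at points.

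\begin{setup}\label{setup:points}
For $c\in S_i$, put $g_i=\xi_i-z_i^p$ and $t_c=z_i-\beta_c-\gamma_cy$ in $B[y]$. Then
\begin{equation}\label{eq:key}
s_c^2-t_c^p=g_i+\gamma_c^p\,(y^p-a).
\end{equation}
Let $\zeta_c=\beta_c+\alpha\gamma_c\in k(\alpha)$. The elements $\alpha,\zeta_c,\gamma_c$ are algebraically independent and generate $k(\alpha)$. Let $L_\emptyset$ be an algebraic closure of $\mathbb F_p(\alpha,\zeta_c:c\in S)$. Put $L_T=L_\emptyset(\gamma_c:c\in T)$ for $T\subseteq S$, and $L=L_S$.

Given $\mathbf c=(c_0,\dots,c_m)\in\prod_iS_i$, choose for each $c\in S_i$ an element $\rho_c\in L_\emptyset$ with $\rho_c^2=\zeta_{c_i}-\zeta_c$. There is a homomorphism of $k(\alpha)$-algebras
\[
\phi_{\mathbf c}\colon B'\to L,\qquad z_i\mapsto\zeta_{c_i},\quad\xi_i\mapsto\zeta_{c_i}^p,\quad s_c\mapsto\rho_c^p,\quad u\mapsto0.
\]
It sends $t_c$ to $\rho_c^2$, and it kills $g_i$, $s_{c_i}$ and $t_{c_i}$. The generators all map into $L_\emptyset$. So for each $f\in B'$ there is a finite set $T$, independent of $\mathbf c$, with $\phi_{\mathbf c}(f)\in L_T$.
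\end{setup}

The counting step in the next proof is that of Kuratowski's free set theorem \cite{Kur}. See \cite{Oso} for the role of cardinality in lower bounds for projective dimension.

\begin{lemma}\label{lem:big}
There is a bounded complex $M$ of free $B'$-modules of rank at most $\aleph_m$ with $\theta_M^{m+1}\neq0$.
\end{lemma}

\begin{proof}
Let $\widetilde M_i$ be the graded free $B[y]$-module with basis $v_i,v'_c$ in degree $0$, $r_i,r'_c,r''_c$ in degree $-1$, and $\epsilon_c$ in degree $-2$, where $c$ runs over $S_i$. Define
\begin{gather*}
\tilde\partial r_i=g_iv_i,\qquad\tilde\partial r'_c=s_cv_i-t_cv'_c,\qquad\tilde\partial r''_c=t_c^{p-1}v_i-s_cv'_c,\\
\tilde\partial\epsilon_c=s_cr'_c-t_cr''_c-r_i.
\end{gather*}
By \eqref{eq:key} we have $\tilde\partial^2\epsilon_c=(y^p-a)\gamma_c^pv_i$. So the reduction $M_i$ is a complex over $B'$, whose Eisenbud operator $\theta_i$ sends $\epsilon_c$ to $\gamma_c^pv_i$.

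Let $M=M_0\otimes_{B'}\cdots\otimes_{B'}M_m$. Its Eisenbud operator is $\sum_i\theta_i$, and the $\theta_i$ commute and square to zero. Writing $\epsilon_{\mathbf c}=\bigotimes_i\epsilon_{c_i}$ and $v=\bigotimes_iv_i$, we get
\[
\theta^{m+1}(\epsilon_{\mathbf c})=(m+1)!\,\gamma_{c_0}^p\cdots\gamma_{c_m}^p\,v.
\]
Let $\lambda_{\mathbf c}\colon M^0\to L$ be the product of the $\phi_{\mathbf c}$-linear maps $M_i^0\to L$ given by $v_i\mapsto1$ and $v'_c\mapsto\rho_c^{p-2}$. Each of these kills boundaries, hence so does $\lambda_{\mathbf c}$.

Suppose $\theta^{m+1}=\partial h+h\partial$. Evaluate at $\epsilon_{\mathbf c}$ and apply $\lambda_{\mathbf c}$. Since $\phi_{\mathbf c}$ kills $s_{c_i}$ and $t_{c_i}$, this gives
\begin{equation}\label{eq:sum}
(m+1)!\,\gamma_{c_0}^p\cdots\gamma_{c_m}^p=-\sum_{i=0}^m\lambda_{\mathbf c}(h_i(\mathbf c)),
\end{equation}
where $h_i(\mathbf c)=h(\epsilon_{c_0}\otimes\cdots\otimes r_i\otimes\cdots\otimes\epsilon_{c_m})$ does not depend on $c_i$. The map $\lambda_{\mathbf c}$ sends basis vectors into $L_\emptyset$. So by Setup~\ref{setup:points} there are finite sets $T_i(\mathbf c)$, not depending on $c_i$, with $\lambda_{\mathbf c}(h_i(\mathbf c))\in L_{T_i(\mathbf c)}$.

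Choose $c_m,\dots,c_0$ in this order. Once $c_{i+1},\dots,c_m$ are fixed, the union of the $T_i(\mathbf c)$ over all $c_0,\dots,c_{i-1}$ has cardinality less than $\aleph_i$, and we take $c_i\in S_i$ outside it. For the resulting $\mathbf c$, the $i$-th summand in \eqref{eq:sum} is fixed by the $L_\emptyset$-automorphism $\sigma_i$ of $L$ which adds $1$ to $\gamma_{c_i}$ and fixes the other $\gamma_c$. Applying $\prod_i(\sigma_i-1)$ to \eqref{eq:sum} yields $(m+1)!=0$ in $L$. This contradicts $p>m+1$.
\end{proof}

The variable $u$ lets us spread the same obstruction over infinitely many degrees.

\begin{lemma}\label{lem:coherent}
For $m=0$, there is a bounded above complex $M$ of finite free $B'$-modules with $\theta_M\neq0$.
\end{lemma}

\begin{proof}
Identify $S$ with $\{2,3,\dots\}$ and put $g=g_0$. Let $U$ be the complex $\cdots\xrightarrow{u}B'\xrightarrow{u}B'$, with basis element $\eta_j$ in degree $-j$ for $j\geq0$. Let $K$ be the Koszul complex on $g$, with $\partial r=gv$. Let $K_c$ be the Koszul complex on $s_c,t_c$, with $\partial r'_c=s_cv_c$ and $\partial r''_c=t_cv_c$. Put
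\[
Y=K\otimes U,\qquad Z_c=K_c\otimes U[2c],\qquad Z=\bigoplus_cZ_c.
\]
Then $Y$ resolves $H=B'/(g,u)$, and $Z_c$ resolves $B'/(s_c,t_c,u)[2c]$. In particular $\Hom(Z,Y[2])=0$.

Let $\varphi_c\colon Y\to Z_c$ be the tensor product of the chain maps
\[
v\mapsto v_c,\quad r\mapsto s_cr'_c-t_c^{p-1}r''_c\qquad\text{and}\qquad\eta_j\mapsto\eta_{j-2c},
\]
where $\eta_j=0$ for $j<0$. These define $\varphi\colon Y\to Z$. Its cone $M$ is finite free in each degree, and comes with maps $\iota\colon Z\to M$ and $\pi\colon M\to Y[1]$.

The same formulas lift $Y$ and $Z$ to complexes over $B[y]$, and $\varphi$ to a graded map. By \eqref{eq:key}, we get $\theta_M=\iota\psi\pi$, where $\psi\colon Y[1]\to Z[2]$ is given by
\[
\psi(r\otimes\eta_j)=\sum_c\gamma_c^p\,v_c\otimes\eta_{j-2c},\qquad\psi(v\otimes\eta_j)=0.
\]
Here and below we omit shifts on morphisms. Suppose $\theta_M=0$. Then $\psi\pi$ lifts along $\varphi$ to a map $M\to Y[2]$, and this map factors through $\pi$ because $\Hom(Z,Y[2])=0$. Hence in $D(B')$ we have
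\begin{equation}\label{eq:toda}
\psi=\varphi h+h'\varphi\qquad\text{for some }h\colon Y\to Y[1],\quad h'\colon Z\to Z[1].
\end{equation}
The module $\Ext^1_{B'}(H,H)=H^{\oplus2}$ is generated by the degree one maps induced by $r\mapsto v$ on $K$ and by $\eta_j\mapsto(-1)^j\eta_{j-1}$ on $U$. Write $h$ as a combination of these, and let $f\in B'$ be the coefficient of the first.

Fix $c$, and view $L$ as a $B'$-module through $\phi_c$. Compose \eqref{eq:toda} with the map $Z\to Z_c\to L[2c]$ sending $v_c\otimes\eta_0$ to $1$. For $c'\neq c$, all morphisms from $Z_{c'}$ to shifts of $L$ vanish, since $s_{c'}$ is zero on the former and invertible on the latter. So the last term of \eqref{eq:toda} now factors through $\varphi_c$. The complex $\Hom_{B'}(Y,L)$ has zero differential, so we may evaluate the resulting identity at $r\otimes\eta_{2c}$. The last term contributes zero, because $\varphi_c(r\otimes\eta_{2c})\in(s_c,t_c)Z_c$. We obtain
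\[
\gamma_c^p=\phi_c(f)\qquad\text{for all }c\in S.
\]
This is impossible, as all the $\phi_c(f)$ lie in $L_T$ for a single finite set $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $R$ and $G$ as in Setup~\ref{setup}. The ring $R$ has cardinality $\aleph_m$ and is Noetherian by Lemma~\ref{lem:noetherian}. Proposition~\ref{prop:upper} gives the assertion about $\Db(R)$. Let $E=M[x]$ with $M$ as in Lemma~\ref{lem:big}, and apply Lemma~\ref{lem:dilation} with $j=m+1$. For $m=0$ we may instead take $M$ as in Lemma~\ref{lem:coherent}. Then $E\in\Dm(R)$, because $B'[x]$ is a finite $R$-module.
\end{proof}

\section{Curves}

Finally we prove Theorem~\ref{thm:curve}. The obstruction here comes from wild ramification.

\begin{setup}
Let $C$ be a supersingular elliptic curve over an algebraically closed field $k$ of characteristic two, with origin $o$ and function field $K$. Let $\sigma$ be multiplication by $-1$ and $f\colon C\to\mathbb P^1$ the quotient by $\sigma$. Then $f^*\cO(1)=\cO(2o)$, and $H^0(\cO(2o))$ has a basis $1,\wp$ of $\sigma$-invariant functions. As $C$ has no point of order two, $f$ is unramified away from $o$. Choose distinct points $q_1,\dots,q_5\neq o$, put $D=\sum q_i$, and define
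\[
H=\cO(-o)\oplus\cO(o)\oplus\cO_D,\qquad G=H\oplus\cO\oplus\bigoplus_{i=1}^5\cO(o-q_i).
\]
\end{setup}

Every object of $\Db(C)$ is a finite sum of shifts of indecomposable coherent sheaves. Such a sheaf is either $\cO_{nq}$ for a point $q$, or a semistable bundle. An indecomposable bundle of slope one is an iterated extension of line bundles of degree one \cite{Ati}. As in \cite{Orl}, we save a cone by using that $\Ext^2$ vanishes on $C$.

\begin{lemma}\label{lem:merge}
Let $0\to F_1\to F_0\to F\to0$ and $0\to F\to F'\to T\to0$ be exact sequences of coherent sheaves on $C$. Then $F'\in\gen{F_0\oplus F_1\oplus T}_2$.
\end{lemma}

\begin{proof}
The class $T[-1]\to F$ of the second sequence lifts to $F_0$, since $\Ext^2(T,F_1)=0$. By the octahedral axiom, $F'$ is the cone of $F_1\oplus T[-1]\to F_0$.
\end{proof}

\begin{lemma}\label{lem:steep}
Let $E$ be an indecomposable coherent sheaf which is either torsion or a bundle of slope $\mu$ with $|\mu|\geq1$. Then $E$ belongs to both $\gen{H\oplus\cO}_2$ and $\gen{H\oplus\cO_o}_2$.
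\end{lemma}

\begin{proof}
Suppose $E$ is a bundle. Derived duality preserves $\add(H)$, so to prove $E\in\gen{H}_2$ we may assume $\mu\geq1$. We claim there is an exact sequence
\[
0\to N\to F\to E\to0
\]
in which $N$ is semistable of slope $\mu-4$, and $F$ has a two-term resolution by sums of copies of $\cO(\pm o)$.

If $\mu>1$, then $H^1(E(-o))=0$, so $f_*(E(-o))$ is a sum of line bundles of degree at least $-1$. Each has a two-term resolution by sums of copies of $\cO(-1)$ and $\cO$. Take $F=(f^*f_*(E(-o)))(o)$, mapping to $E$ by the counit. The divisor $C\times_{\mathbb P^1}C\subset C\times C$ is the sum of the diagonal $\Delta$ and the graph $\Gamma$ of $\sigma$, and $\Delta\cdot\Gamma=4$. The sequence $0\to\cO_\Gamma(-\Delta)\to\cO_{\Delta+\Gamma}\to\cO_\Delta\to0$ shows that $N$ is a twist of $\sigma^*E$ by a line bundle of degree $-4$.

If $\mu=1$, take $F=H^0(E(o))\otimes_k\cO(-o)$, mapping to $E$ by evaluation. For $E$ a line bundle this map is surjective with kernel of degree $-3$. Since $H^1$ vanishes on line bundles of degree two, in general it is surjective and $N$ is an iterated extension of line bundles of degree $-3$. This proves the claim.

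The bundle $N(D)$ is semistable of slope $\mu+1$, so $\Ext^1(E,N(D))=\Hom(N(D),E)^\vee=0$. Thus $E$ is a retract of the pushout $F'$ of $F$ along $N\to N(D)$. As $F'/F$ is a sum of copies of $\cO_D$, Lemma~\ref{lem:merge} gives $E\in\gen{H}_2$.

Now suppose $E$ is torsion. For any point $q$, the sheaf $f^*\cO_{nf(q)}$ is the cokernel of an injection $\cO(-o)^{\oplus n}\to\cO(o)^{\oplus n}$. It has $\cO_{nq}$ as a summand if $q\neq o$, and it equals $\cO_{2no}$ if $q=o$. Only $E=\cO_{(2n-1)o}$ remains. This is an extension of $\cO_o$ by $\cO_{(2n-2)o}$, so it lies in $\gen{H\oplus\cO_o}_2$ by Lemma~\ref{lem:merge}. Finally, consider the map
\[
\cO(-o)^{\oplus(n-1)}\oplus\cO\to\cO(o)^{\oplus n}
\]
whose matrix has $1$ on the diagonal, $\wp$ just below it, and zero elsewhere. Its determinant vanishes exactly on $(2n-1)o$, and its fiber at $o$ has rank $n-1$. So it is injective with cokernel $E$, and $E\in\gen{H\oplus\cO}_2$.
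\end{proof}

The sheaf in the next proof comes from a pure submodule of the completion of a discrete valuation ring, a classical source of rigid modules \cite{Kap}.

\begin{proof}[Proof of Theorem~\ref{thm:curve}]
The spherical twist $T_\cO(F)=\cone(\mathbb R\Gamma(F)\otimes_k\cO\to F)$ is an autoequivalence of $\Db(C)$ \cite{ST}. Hence so is $\Phi(F)=T_\cO(F(o))(o)$. It acts on rank and degree by $(r,n)\mapsto(-n,r)$, and
\[
\Phi(\cO(-o))=\cO(o),\qquad\Phi(\cO(o))=\cO(-o)[1],\qquad\Phi(\cO_q)=\cO(o-q)[1].
\]
So $\Phi(H\oplus\cO_o)\in\add(G)$. If an indecomposable sheaf $E$ is not covered by Lemma~\ref{lem:steep}, then a shift of $\Phi^{-1}(E)$ is. In either case $E\in\gen{G}_2$. Therefore $\Db(C)=\gen{G}_2$.

Let $(A,\mathfrak m)$ be the local ring of $C$ at $o$. Call an $A$-module $M$ \emph{symmetric} if it has a $\sigma$-semilinear endomorphism inducing the identity on $M/\mathfrak mM$. This property passes to direct sums and retracts. An involution of a one-dimensional vector space in characteristic two is trivial, so $\sigma$ itself makes each fractional ideal $\mathfrak m^j$ symmetric.

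We claim that if a sheaf $E$ lies in $\Gen{G}_2$, then its stalk $E_o$ is symmetric. Indeed, $E$ is a retract of the cone $F$ of a map $\varphi$ between coproducts of shifts of $G$. There is an exact sequence
\[
0\to\operatorname{coker}\mathcal H^0(\varphi)_o\to\mathcal H^0(F)_o\to\ker\mathcal H^1(\varphi)_o\to0.
\]
The summand $\cO_D$ has zero stalk at $o$. So the last term is a submodule of a free $A$-module, hence free, and the sequence splits. View the line bundles occurring in $G$ as subsheaves of $K$. Every map between two of them is multiplication by a function in $k+k\wp$, and so commutes with $\sigma$ on stalks at $o$. Thus the first term is symmetric, and the claim follows.

Let $t$ be a uniformizer of $\mathbb P^1$ at $f(o)$. The field $k((t))$ has infinite transcendence degree over $k$, so there are $\xi_1,\xi_2\in k[[t]]\subset\widehat A$ algebraically independent over $K$. Choose $a\in A$ with $\sigma(a)\neq a$, and put $\xi=\xi_1+a\xi_2$. Then $K(\xi,\sigma(\xi))=K(\xi_1,\xi_2)$, so $\sigma(\xi)\notin K(\xi)$. Define
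\[
M=(K+K\xi)\cap\widehat A.
\]
This is a torsion-free $A$-module of rank two, with $M=A+\mathfrak m^nM$ for all $n$. Hence any $\sigma$-semilinear endomorphism $s$ of $M$ satisfies $s(v)=s(1)\sigma(v)$ in $\widehat A$ for all $v\in M$. If $s(1)\neq0$, then $\sigma(\xi)=s(\xi)/s(1)\in K(\xi)$, which is false. So $s=0$. Since $M/\mathfrak mM\neq0$, the module $M$ is not symmetric. Its pushforward along $\operatorname{Spec}A\to C$ has stalk $M$ at $o$, and therefore does not belong to $\Gen{G}_2$.
\end{proof}

\end{document}
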